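# The subvector conditional likelihood-ratio test has correct size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider testing one coefficient in a homoskedastic linear instrumental variables regression with several endogenous regressors, any of which may be weakly identified or unidentified. Kleibergen (2021) proposed comparing the subvector likelihood-ratio statistic with Moreira's conditional critical value. This test is efficient under strong identification, has no tuning parameter, and gives closed-form confidence sets. Its validity, however, has rested on limiting cases and simulations. We prove that it has correct size at every level α ≤ 0.15, for any number of instruments and regressors and any first stage. The result is exact in the Gaussian model and holds uniformly in large samples. It also covers coefficients of included exogenous regressors. The main tool is a rearrangement inequality for weighted Gaussian measures.

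## 1. The problem and the results

### 1.1 The test

Let $y=X\theta+\varepsilon$ and $X=Z\Pi+\mathcal E$, with $m$ regressors and $k\ge m$ instruments. Put $\nu=k-m$. We test $H_0:\theta_1=\beta$. The other coefficients and $\Pi$ are nuisance parameters.

Let $R=(Z'Z)^{-1/2}Z'(y,X)$. With fixed instruments and i.i.d. Gaussian errors,

$$
R=M+N\Omega^{1/2},\qquad Mv_*=0,\qquad v_*=(1,-\theta')'. \tag{1}
$$

Here $M$ is nonrandom, $N$ is a $k\times(m+1)$ matrix of independent standard normals, and $\Omega$ is the reduced-form error covariance. Until Theorem 2, $\Omega$ is known.

We allow $\Omega$ to be singular, provided that $v_*'\Omega v_*>0$ and $Mv\ne0$ for all nonzero $v\in\ker\Omega$. Singularity arises when a column of $X$ is exogenous and is included in $Z$.

For $v\neq0$ let $\mathcal Q(v)=|Rv|^2/v'\Omega v\in[0,\infty]$, and define

$$
\mathrm{AR}=\min_{v:\,v_2=-\beta v_1}\mathcal Q(v),\qquad
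\mu_i=\min_{\dim S=i}\ \max_{v\in S}\mathcal Q(v),\qquad
\mathrm{LR}=\mathrm{AR}-\mu_1 .
$$

Thus AR is the subvector Anderson–Rubin statistic, and $\mu_1\le\mu_2$ are the two smallest roots of $\det(R'R-\mu\Omega)=0$, counted in $[0,\infty]$. By interlacing, $\mu_1\le \mathrm{AR}\le\mu_2$.

Let $Q_1\sim\chi^2_1$ and $Q_\nu\sim\chi^2_\nu$ denote two independent variables. Moreira's critical value $c_\alpha(s)$ is the $1-\alpha$ quantile of

$$
\Lambda(s)=\tfrac12\Big(Q_1+Q_\nu-s+\sqrt{(Q_1+Q_\nu+s)^2-4Q_\nu s}\Big).
$$

The **subvector conditional likelihood-ratio (CLR) test** of Kleibergen (2021) rejects when

$$
\mathrm{LR}>c_\alpha(\mu_1+\mu_2-\mathrm{AR}).
$$

For $x>0$, we have $\Lambda(s)>x$ exactly when $Q_1/x+Q_\nu/(x+s)>1$. The test therefore rejects exactly when $p<\alpha$, where

$$
p=G(\mathrm{LR},\mu_2),\qquad G(x,\mu)=\mathbb P\Big(\frac{Q_1}{x}+\frac{Q_\nu}{\mu}>1\Big). \tag{2}
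$$

The function $G$ is nonincreasing in both arguments and extends continuously to $[0,\infty]^2$.

### 1.2 Previous results

For $m=1$ this is the test of Moreira (2003). It is exactly similar, and Andrews, Moreira and Stock (2006) found its power to be numerically close to the envelope for invariant similar two-sided tests. Kleibergen (2007) and Londschien (2025b) treat hypotheses on the whole vector $\theta$. These arguments condition on a statistic that is independent of $Rv_*$. Under a subvector null, that statistic cannot be computed.

For subvectors, the following is known.

- Guggenberger, Kleibergen, Mavroeidis and Chen (2012) proved that AR with $\chi^2_{\nu+1}$ critical values has correct size. This test is inefficient under strong identification when $\nu>0$. They also showed that the plug-in Lagrange multiplier test over-rejects.
- Guggenberger, Kleibergen and Mavroeidis (2019) and Hoekstra and Windmeijer (2026) give smaller, data-dependent critical values for AR and verify their size numerically. The inefficiency under strong identification remains.
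- Projection (Dufour and Taamouti, 2005) is valid but conservative. Two-step refinements (Chaudhuri and Zivot, 2011; Andrews, 2017) recover efficiency and apply to more general models. They require a first-step level and a search over the nuisance parameters.
- Londschien and Bühlmann (2024) propose a minimized Lagrange multiplier test with the degrees of freedom of the Wald test. Their size results require either an unproved technical condition or $k\to\infty$.
- Kleibergen (2021) introduced the test (2), showed that it is efficient under strong identification, and stated that it is size correct. To my knowledge, the general size statement is supported by limiting cases and simulated rejection frequencies, and no proof covering all $k$, $m$ and $\Pi$ has been given. See Londschien (2025a) for a survey.

### 1.3 New results

Let $\alpha_0=\mathbb P(\chi^2_1>2.04)\approx0.153$.

**Theorem 1.** *In model (1), under $H_0$, for all $k\ge m\ge1$ and all $M$, $\theta$ and $\Omega$,*

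$$
\mathbb P(p<\alpha)\le\alpha\qquad\text{for every }0<\alpha\le\alpha_0 .
$$

As identification becomes strong, $\mu_2\to\infty$ and LR converges to $\chi^2_1$. The size is therefore exactly $\alpha$.

For the large-sample version, fix $k$ and $m$ and take any sequence of null models. Let $\hat\Gamma_n$ estimate the reduced form $\Gamma_n=\Pi_n(\theta_n,I_m)$. Assume there are nonrandom matrices $\Sigma_n\succ0$ and $\Omega_n$ such that:

**(A1)** $\sqrt n\,\Sigma_n^{1/2}(\hat\Gamma_n-\Gamma_n)=N_n\Omega_n^{1/2}$, where $N_n$ converges in distribution to a standard Gaussian matrix.

**(A2)** For some $\epsilon_n\to0$ in probability, the estimators $\hat\Sigma_n$ and $\hat\Omega_n$ satisfy

$$
(1-\epsilon_n)\Sigma_n\preceq\hat\Sigma_n\preceq(1+\epsilon_n)\Sigma_n,\qquad
(1-\epsilon_n)\Omega_n\preceq\hat\Omega_n\preceq(1+\epsilon_n)\Omega_n .
$$

If $\Omega_n$ is singular, we impose the conditions following (1), with $M=\sqrt n\,\Sigma_n^{1/2}\Gamma_n$.

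**Theorem 2.** *Compute $\hat p_n$ from $R=\sqrt n\,\hat\Sigma_n^{1/2}\hat\Gamma_n$ and $\hat\Omega_n$. Under (A1) and (A2),*

$$
\limsup_{n\to\infty}\mathbb P(\hat p_n<\alpha)\le\alpha\qquad\text{for every }0<\alpha<\alpha_0 .
$$

No rate or convergence assumption is placed on $\Pi_n$ or $\theta_n$. Size control is thus uniform over weak, strong and mixed identification, and over non-identification.

Assumption 1 of Londschien and Bühlmann (2024) implies (A1) and (A2), with least-squares $\hat\Gamma_n$, $\hat\Sigma_n=Z'Z/n$, and the residual covariance as $\hat\Omega_n$. The assumptions also allow heteroskedasticity of Kronecker product form.

The theorems have two further consequences.

*Confidence sets.* The roots $\mu_1,\mu_2$ do not depend on $\beta$. As in Mikusheva (2010) for $m=1$, inverting the test gives

$$
\{\beta:\mathrm{AR}(\beta)\le\mu_1+C\},\qquad C=\sup\{x:G(x,\mu_2)\ge\alpha\}.
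$$

This is a sublevel set of AR, for which Londschien and Bühlmann give a closed form. It now has guaranteed coverage.

*Exogenous coefficients.* Londschien and Bühlmann point out that existing arguments for the CLR test need an invertible covariance, which excludes tests on an included exogenous regressor. Both theorems cover this case.

### 1.4 Plan of the proof

We condition on the unobservable analogue of Moreira's conditioning statistic, and also on $\mu_1$. In suitable coordinates $\eta\in\mathbb R^m$, rejection implies $\eta'A\eta>\ell$, where $A\succeq0$ has trace one and rank at most two. The event $\eta_1^2>\ell$ has probability at most $\alpha$. The main work is to show that the first event is no more likely than the second, although $\eta$ is not Gaussian.

We use two published results.

**(P)** (Prékopa, 1973.) Integrating a log-concave function over some of its variables gives a log-concave function.

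**(SB)** (Székely and Bakirov, 2003.) If $Q$ is a positive semidefinite quadratic form in centered Gaussian variables with $\mathbb EQ=1$, then $\mathbb P(Q>x)\le\mathbb P(\chi^2_1>x)$ for all $x>1.5364\ldots$

We need (SB) only for two variables and $x\ge1.54$. A remark after Lemma 7 shows how to avoid it when $\alpha\le0.11$.

## 2. Reduction to one Gaussian vector

For $\xi\in\mathbb R^k$, $T\in\mathbb R^{k\times m}$ and a unit vector $\zeta\in\mathbb R^m$, put $Y=(\xi,T)$. Let $\mu_1\le\mu_2$ be the two smallest eigenvalues of $Y'Y$. Let AR be the minimum of $|Yb|^2$ over unit vectors $b\in\mathbb R\times\zeta^\perp$. Define LR and $p$ as before.

**Theorem 3.** *Fix any $T$ and $\zeta$, and let $\xi\sim\mathcal N(0,I_k)$. Then $\mathbb P(p<\alpha)\le\alpha$ for $0<\alpha\le\alpha_0$.*

Sections 2–6 prove this theorem, and Section 7 deduces Theorems 1 and 2.

Since $p$ is continuous in $(\xi,T)$, Fatou's lemma lets us assume that $T$ has full column rank.

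If $\nu=0$, then $\mu_1=0$ and $\mathrm{LR}\le\min_{g\perp\zeta}|\xi+Tg|^2\sim\chi^2_1$. Since $G(x,\mu)=\mathbb P(\chi^2_1>x)$ in this case, the theorem follows. From now on $\nu\ge1$.

After rotating the columns of $T$, and $\zeta$ with them, we may assume that

$$
T'T=D^2=\operatorname{diag}(\tau_1,\dots,\tau_m),\qquad 0<\tau_1\le\dots\le\tau_m .
$$

Put $z=D^{-1}T'\xi$ and $J=|\xi|^2-|z|^2$. Then $z\sim\mathcal N(0,I_m)$ and $J\sim\chi^2_\nu$ are independent, and

$$
Y'Y=\begin{pmatrix}J+|z|^2&z'D\\ Dz&D^2\end{pmatrix}.
$$

Almost surely $z_1\ne0$ and $J>0$. The right side of the secular equation

$$
J=t\Big(1+\sum_i\frac{z_i^2}{\tau_i-t}\Big) \tag{3}
$$

then increases from $0$ to $\infty$ on $(0,\tau_1)$. Let $t$ be the unique solution in that interval. Define

$$
\eta_i=\frac{z_i}{\sqrt{1-t/\tau_i}},\qquad a_i=\frac1{\tau_i},\qquad b_i=\frac1{\tau_i-t},
$$

$$
U=1+\sum_ia_i\eta_i^2,\qquad V=1+\sum_ib_i\eta_i^2,\qquad h(\eta)=U^{\nu/2-1}V. \tag{4}
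$$

**Lemma 4.**

1. *There is a unit vector $\omega_t$, depending on $\xi$ only through $t$, such that $\mathrm{LR}\le(\omega_t'\eta)^2$.*
2. *We have $\mu_2\le\tau_1+\eta_1^2$. If $m\ge2$, then also $\mu_2\le\tau_2$.*
3. *Given $t$, the vector $\eta$ has density proportional to $h(\eta)e^{-|\eta|^2/2}$.*
4. *For every $\ell>0$, $\mathbb P(\eta_1^2>\ell)\le G(\ell,\tau_1+\ell)$.*

*Proof.* Equation (3) says that $J=tU$, and hence $J+|z|^2=t+|\eta|^2$. With $D_t=(D^2-tI)^{1/2}$ we have $Dz=D_t\eta$. Therefore

$$
Y'Y-tI=(\eta,D_t)'(\eta,D_t).
$$

The $m\times(m+1)$ matrix $(\eta,D_t)$ has rank $m$. So $\mu_1=t$, and the remaining eigenvalues of $Y'Y$ are those of $D^2+\eta\eta'$.

(1) Test the Rayleigh quotient on vectors $(1,g')'$ with $g\perp\zeta$. These have norm at least one, so

$$
\mathrm{LR}\le\min_{g\perp\zeta}|\eta+D_tg|^2=(\omega_t'\eta)^2,\qquad \omega_t=\frac{D_t^{-1}\zeta}{|D_t^{-1}\zeta|}.
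$$

(2) Test $D^2+\eta\eta'$ on $e_1$, and on a unit vector in $\operatorname{span}(e_1,e_2)$ orthogonal to $\eta$.

(3) The map $(J,z)\mapsto(t,\eta)$ is a bijection from $(0,\infty)\times\{z_1\neq0\}$ onto $(0,\tau_1)\times\{\eta_1\ne0\}$. At fixed $z$,

$$
\frac{\partial J}{\partial t}=1+\sum_i\frac{\tau_iz_i^2}{(\tau_i-t)^2}=V.
$$

At fixed $t$, the Jacobian of $z\mapsto\eta$ depends only on $t$. Finally, the density of $(J,z)$ is proportional to

$$
J^{\nu/2-1}e^{-(J+|z|^2)/2}=(tU)^{\nu/2-1}e^{-(t+|\eta|^2)/2}.
$$

(4) If $\eta_1^2>\ell$, then $z_1^2>\ell(1-t/\tau_1)$ and $J=tU>t(\tau_1+\ell)/\tau_1$. Hence $z_1^2/\ell+J/(\tau_1+\ell)>1$, an event of probability $G(\ell,\tau_1+\ell)$. ∎

## 3. Two properties of the critical value

Let $q_\alpha$ be the $1-\alpha$ quantile of $\chi^2_1$.

**Lemma 5.** *Let $0<\alpha<1/2$, $\ell=c_\alpha(\tau_1)$ and $u=\tau_1+\ell$, so that $G(\ell,u)=\alpha$.*

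1. *There is $\rho\in[0,1]$ such that $G(x,\mu)<\alpha$ implies $\rho x+(1-\rho)(\mu-\tau_1)>\ell$.*
2. *We have $\ell\,\big(1-(\nu-2)_+/u\big)\ge q_\alpha$.*

*Proof.* (1) The variables $\log Q_1$ and $\log Q_\nu$ have log-concave densities. The set

$$
\{(x_1,x_2,s_1,s_2):e^{x_1-s_1}+e^{x_2-s_2}\le1\}
$$

is convex. By (P), the function $1-G(e^{s_1},e^{s_2})$ is log-concave.

Consequently the nonempty open set $O=\{(x,\mu)\in(0,\infty)^2:G(x,\mu)<\alpha\}$ is closed under coordinatewise weighted geometric means. It is also closed under increasing either coordinate. By the arithmetic–geometric mean inequality, it is convex.

Since $(\ell,u)\notin O$, some nonzero linear functional is strictly larger on $O$ than at $(\ell,u)$. Its coefficients are nonnegative because $O$ is upward closed. Normalize them to be $\rho$ and $1-\rho$.

(2) For $\nu\le2$, this follows from $\alpha=G(\ell,u)\ge\mathbb P(Q_1>\ell)$.

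Let $\nu\ge3$. Put $j=\nu-2$, $x=\ell(1-j/u)$ and $\Delta=(\ell/u)(Q_\nu-j)$. Write $S(x)=\mathbb P(Q_1>x)$. Then $\alpha=\mathbb E\,S(x-\Delta)$.

The density $f$ of $Q_\nu$ satisfies

$$
\log\frac{f(j+s)}{f(j-s)}=j\operatorname{artanh}(s/j)-s\ge0\qquad(0<s<j).
$$

So, given $|\Delta|$, the positive sign is at least as likely as the negative one. The function $S$ is nonincreasing, is convex on $[0,\infty)$, and equals one on $(-\infty,0]$. Therefore

$$
\alpha\ge\tfrac12\,\mathbb E\big[S(x-|\Delta|)+S(x+|\Delta|)\big]\ge\min\{S(x),\tfrac12\}.
$$

Since $\alpha<1/2$, we get $S(x)\le\alpha$, that is, $x\ge q_\alpha$. ∎

## 4. Two inequalities for weighted Gaussian measures

In Sections 4 and 5, $\eta$ is a **standard Gaussian** vector with density $\varphi$. All weights are written explicitly.

Call a function on $\mathbb R^d$, $d\ge2$, an *admissible weight* if it has the form

$$
w(\eta)=F\Big(c_0+\sum_{i=1}^d c_i\eta_i^2\Big)\Big(f_0+\sum_{i=1}^d f(c_i)\eta_i^2\Big),
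$$

where:

- $F\equiv1$, or $F(x)=x_+^\gamma$ for some $\gamma>0$;
- $c_0,\dots,c_d$ are real, and $c_1=c_2\ge c_i$ for all $i\ge1$;
- $f_0\ge0$, and $f$ is nonnegative, nondecreasing and convex on $[\min_{i\ge1}c_i,\,c_1]$.

The next lemma says that a quadratic form of rank at most two has its heaviest tail when it is aligned with the two most heavily weighted coordinates.

**Lemma 6 (rearrangement).** *Let $w$ be admissible. Let $A\succeq0$ have rank at most two, with largest eigenvalues $\lambda_1\ge\lambda_2$. For every $\ell>0$,*

$$
\mathbb E\big[w\,\mathbf 1\{\eta'A\eta>\ell\}\big]\le\mathbb E\big[w\,\mathbf 1\{\lambda_1\eta_1^2+\lambda_2\eta_2^2>\ell\}\big].
$$

The proof combines Gaussian interpolation with the log-concave form of Anderson's (1955) inequality. The density $w\varphi$ need not be unimodal. However, the function that appears in the derivative along the interpolation is a mixture of even log-concave functions.

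*Proof.* Write $A=L'\operatorname{diag}(\lambda_1,\lambda_2)L$, where $L$ is $2\times d$ and $LL'=I_2$. Let $\psi$ be the convolution of the indicator of $\{x\in\mathbb R^2:\lambda_1x_1^2+\lambda_2x_2^2\le\ell\}$ with the $\mathcal N(0,\epsilon I_2)$ density. This function is even and log-concave, and its derivatives are bounded. Letting $\epsilon\downarrow0$ at the end, it suffices to prove

$$
\mathbb E[w\,\psi(L\eta)]\ge\mathbb E[w\,\psi(\eta_1,\eta_2)]\qquad\text{whenever }LL'=I_2. \tag{5}
$$

We use induction on $d$. If $c_1=\dots=c_d$, then $w$ is rotation invariant and (5) is an equality. This includes the case $d=2$. Otherwise, relabel coordinates $3,\dots,d$ so that $c_d=\min_{i\geq1} c_i<c_1$.

*Step 1: interpolation.* Write $L=(B,L_0,l)$, where $B$ consists of the first two columns and $l$ is the last column. By continuity we may assume that $B$ is invertible. For $0\le s\le1$ put

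$$
L(s)=\big((BB'+s\,ll')^{1/2},\ L_0,\ \sqrt{1-s}\;l\big),\qquad I(s)=\mathbb E[w\,\psi(L(s)\eta)].
$$

Then $L(s)L(s)'=I_2$. The weight is invariant under orthogonal transformations of $(\eta_1,\eta_2)$, so $I(0)$ equals the left side of (5).

The last column of $L(1)$ vanishes. For fixed $\eta_d$, the weight is admissible in the other $d-1$ variables. By induction, $I(1)$ is at least the right side of (5). It remains to show that $I'(s)\le0$ on $(0,1)$.

*Step 2: integration by parts.* Write $w(\eta)=W(\eta^{2})$, where $\eta^{2}=(\eta_1^2,\dots,\eta_d^2)$, and define

$$
w_i(\eta)=\frac12\int_0^\infty W(\eta^{2}+ve_i)\,e^{-v/2}\,dv .
$$

Then $\partial_i(w_i\varphi)=-\eta_i\,w\varphi$, and $w_1=w_2$.

Let $l_i(s)$ be the columns of $L(s)$, and let a dot denote $d/ds$. Integration by parts gives

$$
I'(s)=\sum_i\mathbb E\big[w\,\eta_i\,\dot l_i'\,\nabla\psi(L(s)\eta)\big]
=\sum_i\mathbb E\big[w_i\,\dot l_i'\,\nabla^2\psi(L(s)\eta)\,l_i\big].
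$$

The derivative of $l_1l_1'+l_2l_2'$ is $ll'$, and that of $l_dl_d'$ is $-ll'$. The other columns are constant. Hence

$$
I'(s)=\tfrac12\,\mathbb E\big[(w_1-w_d)\;l'\,\nabla^2\psi(L(s)\eta)\,l\big]. \tag{6}
$$

*Step 3: a mixture representation.* Substitute $\sigma=|\eta|^2+v$ in the definition of $w_i$. Up to a positive constant, $(w_1-w_d)\varphi$ equals

$$
\int_{|\eta|^2}^\infty e^{-\sigma/2}\Big[W\big(\eta^2+(\sigma-|\eta|^2)e_1\big)-W\big(\eta^2+(\sigma-|\eta|^2)e_d\big)\Big]d\sigma. \tag{7}
$$

Move along the segment from the second argument of $W$ to the first. The argument $x$ of $F$ increases from $x^-(\eta)$ to $x^+(\eta)$, where

$$
x^-(\eta)=c_0+c_d\sigma+\sum_i(c_i-c_d)\eta_i^2,\qquad
x^+(\eta)=c_0+c_1\sigma-\sum_i(c_1-c_i)\eta_i^2 .
$$

The function $x^-$ is convex and $x^+$ is concave. Moreover, $x^-\le x^+$ exactly when $|\eta|^2\le\sigma$.

Let $k_0+k_1c$ be the chord of $f$ over $[c_d,c_1]$, so that $k_1\ge0$. By convexity, $\delta_i=k_0+k_1c_i-f(c_i)\ge0$, and $\delta_1=\delta_d=0$. Along the segment, the second factor of $W$ equals

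$$
P_{\sigma,x}(\eta)=f_0+k_0\sigma+k_1(x-c_0)-\sum_i\delta_i\eta_i^2 .
$$

This is nonnegative on the segment, and it is concave in $\eta$. By the fundamental theorem of calculus, (7) equals

$$
\int_0^\infty\!\!\int_{\mathbb R}e^{-\sigma/2}g_{\sigma,x}(\eta)\,dx\,d\sigma,
$$

where

$$
g_{\sigma,x}(\eta)=\mathbf 1\{x^-(\eta)\le x\le x^+(\eta)\}\,\big(F'(x)P_{\sigma,x}(\eta)+k_1F(x)\big).
$$

Each $g_{\sigma,x}$ is even. It is nonnegative and concave on a compact convex set, and it vanishes outside that set. It is therefore log-concave.

*Step 4: the sign.* By (P), the smooth function

$$
o\mapsto\int g_{\sigma,x}(\eta)\,\psi(L(s)\eta+o)\,d\eta,\qquad o\in\mathbb R^2,
$$

is log-concave. It is also even, so it is maximal at $o=0$. Its Hessian there, $\int g_{\sigma,x}(\eta)\,\nabla^2\psi(L(s)\eta)\,d\eta$, is negative semidefinite.

Integrate over $(\sigma,x)$. Fubini's theorem applies because $\nabla^2\psi$ is bounded and $(w_1-w_d)\varphi$ is integrable. By (6), $I'(s)\le0$. ∎

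For $\lambda\in[\frac12,1]$ put

$$
\chi_\lambda=\mathbf 1\{\lambda\eta_1^2+(1-\lambda)\eta_2^2>\ell\}-\mathbf 1\{\eta_1^2>\ell\}.
$$

**Lemma 7.** *Let $w:[0,\infty)\to[0,\infty)$ and $\ell>0$. Suppose that $w(r)e^{-\vartheta r/2}$ is nonincreasing on $[\ell,\infty)$ and that $\ell(1-\vartheta)\ge1.54$. Then $\mathbb E[w(\eta_1^2+\eta_2^2)\,\chi_\lambda]\le0$.*

*Proof.* Given $\eta_1^2+\eta_2^2=r$, the mean of $\chi_\lambda$ is

$$
g(r)=\mathbb P\big((2\lambda-1)\cos\phi>2\ell/r-1\big)-\mathbb P\big(\cos\phi>2\ell/r-1\big),
$$

where $\phi$ is a uniform angle. Thus $g=0$ on $(0,\ell]$, $g\le0$ on $(\ell,2\ell)$, and $g\ge0$ on $(2\ell,\infty)$.

With $C=w(2\ell)e^{-\vartheta\ell}$, it follows that $w(r)g(r)\le Ce^{\vartheta r/2}g(r)$ for all $r>0$. Integrate against the $\chi^2_2$ density and put $x=\ell(1-\vartheta)$:

$$
\mathbb E[w\chi_\lambda]\le\frac{C}{1-\vartheta}\Big[\mathbb P\big(\lambda\eta_1^2+(1-\lambda)\eta_2^2>x\big)-\mathbb P(\eta_1^2>x)\Big].
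$$

The bracket is nonpositive by (SB). ∎

*Remark.* For $x\ge2$ the last step is elementary. The first probability equals $\mathbb E\,K((2\lambda-1)|\cos\phi|)$, where $K(s)=\frac12(e^{-x/(1+s)}+e^{-x/(1-s)})$. The derivative $K'(s)$ has the sign of $xs/(1-s^2)-2\operatorname{artanh}s$, which is nonnegative. So the probability is largest at $\lambda=1$. Using $2$ in place of $1.54$ throughout proves the theorems for $\alpha\le0.11$ without (SB).

## 5. The comparison for the weight $h$

**Proposition 8.** *Let $\nu\ge1$, $m\ge2$, $0<t<\tau_1$, $\ell>0$ and $u=\tau_1+\ell$. Let $h$ be as in (4), and let $A\succeq0$ have trace one. Suppose that either*

- *(a) $A$ has rank one, or*
- *(b) $A$ has rank two, $\tau_2\ge u$, and $\ell\,(1-(\nu-2)_+/u)\ge2.04$.*

*Then*

$$
\mathbb E\big[h\,\mathbf 1\{\eta'A\eta>\ell\}\big]\le\mathbb E\big[h\,\mathbf 1\{\eta_1^2>\ell\}\big].
$$

*Proof.* Let $\lambda\ge1-\lambda$ be the two largest eigenvalues of $A$. In case (a), $\chi_\lambda=0$. Put

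$$
\chi=\mathbf 1\{\eta'A\eta>\ell\}-\mathbf 1\{\eta_1^2>\ell\}.
$$

We must show that $\mathbb E[h\chi]\le0$. Note that $\chi\ge0$ where $\eta_1^2\le\ell$, and $\chi\le0$ elsewhere. This gives the following rule.

> **Replacement rule.** Increasing a weight on $\{\eta_1^2\le\ell\}$ and decreasing it on $\{\eta_1^2>\ell\}$ can only increase its integral against $\chi$.

We use the rule to make the two largest coefficients equal. With $r=\eta_1^2+\eta_2^2$, define

$$
\tilde U=U-(a_1-a_2)(\eta_1^2-\ell)=1+(a_1-a_2)\ell+a_2r+\sum_{i\ge3}a_i\eta_i^2,
$$

$$
\tilde V=V-(b_1-b_2)(\eta_1^2-\ell)=1+(b_1-b_2)\ell+b_2r+\sum_{i\ge3}b_i\eta_i^2 .
$$

In case (b), for $r\ge\ell$,

$$
\partial_r\log\tilde U\le a_2\le\frac1u,\qquad
\partial_r\log\tilde V\le\frac{b_2}{1+b_1\ell}\le\frac{\tau_1-t}{(\tau_1-t+\ell)^2}\le\frac1{4\ell}. \tag{8}
$$

**The case $\nu\ge2$.** Let $w=\tilde U^{\nu/2-1}\tilde V$. This weight is admissible, because $b_i=f(a_i)$ for $f(a)=a/(1-ta)$, which is nonnegative, increasing and convex on $[0,1/t)$. The replacement rule and Lemma 6 give

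$$
\mathbb E[h\chi]\le\mathbb E[w\chi]\le\mathbb E[w\chi_\lambda].
$$

This settles (a). For (b), condition on $\eta_3,\dots,\eta_m$ and take

$$
\vartheta=\frac{\nu-2}{u}+\frac1{2\ell}.
$$

By (8), $we^{-\vartheta r/2}$ is nonincreasing for $r\ge\ell$. Also $\ell(1-\vartheta)\ge2.04-0.5=1.54$. Lemma 7 gives $\mathbb E[w\chi_\lambda]\le0$.

**The case $\nu=1$.** Now the factor $U^{-1/2}$ is decreasing, so we first decompose $h$. A beta integral gives

$$
h=\frac V{\sqrt U}=\frac2\pi\int_0^\infty\kappa^{-1/2}h_\kappa\,d\kappa,\qquad h_\kappa=(V-\kappa U)_+^{1/2}. \tag{9}
$$

Put $\kappa_i=b_i/a_i=\tau_i/(\tau_i-t)$, so that $\kappa_1\ge\dots\ge\kappa_m>1$. Then

$$
V-\kappa U=1-\kappa+\sum_ic_i\eta_i^2,\qquad c_i=a_i(\kappa_i-\kappa).
$$

We treat three ranges of $\kappa$.

*(i) $\kappa\ge\kappa_1$.* Here $h_\kappa=0$.

*(ii) $\kappa_2\le\kappa<\kappa_1$.* Here $c_1>0\ge c_i$ for all $i\ge2$. Let $w_\kappa$ be $h_\kappa$ with $\eta_1^2$ replaced by $\ell$. The replacement rule applies.

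Adjoin an independent standard normal coordinate $\eta_{m+1}$, and extend $A$ by zeros. Then $w_\kappa$ is admissible, with $f_0=1$, $f\equiv0$, and leading coordinates $\eta_1,\eta_{m+1}$, both of which have coefficient zero. Lemma 6 gives

$$
\mathbb E[h_\kappa\chi]\le\mathbb E[w_\kappa]\,\Big[\mathbb P\big(\lambda\eta_1^2+(1-\lambda)\eta_{m+1}^2>\ell\big)-\mathbb P(\eta_1^2>\ell)\Big].
$$

The bracket is zero in case (a). In case (b) it is nonpositive by (SB), since $\ell\ge2.04$.

*(iii) $0<\kappa<\kappa_2$.* Here $c_1\ge c_2>0$ and $c_2\ge c_i$ for all $i\ge3$. Since

$$
\tilde V-\kappa\tilde U=V-\kappa U-(c_1-c_2)(\eta_1^2-\ell),
$$

the replacement rule applies to the admissible weight $w_\kappa=(\tilde V-\kappa\tilde U)_+^{1/2}$. By Lemma 6,

$$
\int_0^{\kappa_2}\kappa^{-1/2}\,\mathbb E[h_\kappa\chi]\,d\kappa\le\mathbb E[w\chi_\lambda],
$$

where

$$
w=\int_0^{\kappa_2}\kappa^{-1/2}w_\kappa\,d\kappa
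=\tilde V\int_0^{\kappa_2/\tilde V}x^{-1/2}(1-x\tilde U)_+^{1/2}\,dx .
$$

In case (a), $\mathbb E[w\chi_\lambda]=0$. In case (b), note that the last integral is nonincreasing in $r$. By (8), Lemma 7 applies with $\vartheta=1/(2\ell)$, conditionally on $\eta_3,\dots,\eta_m$. Hence $\mathbb E[w\chi_\lambda]\le0$.

Adding the three ranges in (9) gives $\mathbb E[h\chi]\le0$. ∎

## 6. Proof of Theorem 3

We return to the random variables $(t,\eta)$ of Section 2. Let $\ell=c_\alpha(\tau_1)$ and $u=\tau_1+\ell$. By Lemma 4(4), it suffices to show that

$$
\mathbb P(p<\alpha)\le\mathbb P(\eta_1^2>\ell). \tag{10}
$$

Suppose $m=1$. If $\eta_1^2\le\ell$, Lemma 4 gives $\mathrm{LR}\le\ell$ and $\mu_2\le u$. Then $p\ge G(\ell,u)=\alpha$, which proves (10).

Suppose $m\ge2$. We choose a number $\rho$, depending only on $T$ and $\alpha$, as follows.

- If $\tau_2<u$, then $\mu_2<u$ by Lemma 4(2). So $p<\alpha$ forces $\mathrm{LR}>\ell$. Take $\rho=1$.
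- If $\tau_2\ge u$, take $\rho$ from Lemma 5(1).

In both cases, parts (1) and (2) of Lemma 4 show that $p<\alpha$ implies

$$
\ell<\rho\,\mathrm{LR}+(1-\rho)(\mu_2-\tau_1)\le\eta'A_t\eta,
\qquad A_t=\rho\,\omega_t\omega_t'+(1-\rho)\,e_1e_1' .
$$

The matrix $A_t$ is positive semidefinite, has trace one, and has rank at most two. If its rank is two, then $\tau_2\ge u$. Since $\alpha\le\alpha_0$, Lemma 5(2) gives

$$
\ell\big(1-(\nu-2)_+/u\big)\ge q_\alpha\ge2.04 .
$$

Proposition 8 therefore applies for every $t$. By Lemma 4(3),

$$
\mathbb P(\eta'A_t\eta>\ell\mid t)\le\mathbb P(\eta_1^2>\ell\mid t).
$$

Integrating over $t$ proves (10). ∎

## 7. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** First let $\Omega$ be nonsingular. Choose $B$ with $B'\Omega B=I$ and with first column proportional to $v_*$. Write $RB=(\xi,T)$. Since $Mv_*=0$, we have $\xi\sim\mathcal N(0,I_k)$, independently of $T$.

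Under $H_0$, the hyperplane $\{v_2=-\beta v_1\}$ contains $v_*$. Its preimage under $B$ is therefore $\mathbb R\times\zeta^\perp$ for some unit vector $\zeta$. Since $\mathcal Q(Bb)=|RBb|^2/|b|^2$, the statistics of Sections 1 and 2 coincide. Apply Theorem 3 conditionally on $T$.

Now let $\Omega$ be singular. Let $P$ be the orthogonal projection onto $v_*^\perp$, and put $\Omega_\epsilon=\Omega+\epsilon P\succ0$. Let $p_\epsilon$ be computed from the same $R$, with $\Omega_\epsilon$ in place of $\Omega$.

Because $\Omega_\epsilon v_*=\Omega v_*$, the construction above with $\Omega_\epsilon$ still gives a standard Gaussian $\xi$ independent of $T$. Theorem 3 places no condition on $T$, so $\mathbb P(p_\epsilon<\alpha)\le\alpha$.

Our assumption on $\ker\Omega$ makes $R'R+\Omega$ positive definite. The quantities $\mu_i/(1+\mu_i)$ and $\mathrm{AR}/(1+\mathrm{AR})$ are eigenvalues of $R'R$ relative to $R'R+\Omega_\epsilon$, on the whole space or on the hyperplane. They are therefore continuous at $\epsilon=0$. Also $\mathrm{AR}\le\mathcal Q(v_*)<\infty$. Hence $p_\epsilon\to p$, and Fatou's lemma completes the proof. ∎

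**Proof of Theorem 2.** By Skorokhod's representation, we may assume that $N_n\to N$ and $\epsilon_n\to0$ almost surely, where $N$ is standard Gaussian. Put

$$
R_n^\circ=\sqrt n\,\Sigma_n^{1/2}\Gamma_n+N\Omega_n^{1/2}.
$$

This matrix follows model (1). Mark statistics computed from $(R_n^\circ,\Omega_n)$ with a circle.

Replacing $N$ by $N_n$ changes $\sqrt{\mathcal Q(v)}$ by at most $\|N_n-N\|$, and leaves infinite values infinite. Replacing $\Sigma_n$ and $\Omega_n$ by their estimates multiplies it by a factor that tends to one, uniformly in $v$. By the min–max definitions, each $x\in\{\mathrm{AR},\mu_1,\mu_2\}$ satisfies

$$
\sqrt{\hat x_n}=(1+o(1))\big(\sqrt{x_n^\circ}+o(1)\big).
$$

Evaluating $\mathcal Q$ at $v_*$ gives $\mu_{1,n}^\circ\le\mathrm{AR}_n^\circ\le\|N\|^2$. Hence $\widehat{\mathrm{LR}}_n-\mathrm{LR}_n^\circ\to0$. The distance between $\hat\mu_{2,n}$ and $\mu_{2,n}^\circ$ in the compact space $[0,\infty]$ also tends to zero.

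Since $G$ is uniformly continuous on $[0,\infty]^2$, we get $\hat p_n-p_n^\circ\to0$ almost surely. For $0<\delta\le\alpha_0-\alpha$, Theorem 1 gives

$$
\limsup_n\mathbb P(\hat p_n<\alpha)\le\limsup_n\mathbb P(p_n^\circ<\alpha+\delta)\le\alpha+\delta .
$$

Let $\delta\downarrow0$. ∎

## 8. Scope

The restriction on $\alpha$ enters only in the rank-two case of Proposition 8. The rank-one case shows that, given $T$, the statistic LR is stochastically dominated by $\Lambda(\tau_1)$ at every threshold. I do not know whether Theorem 1 holds for $\alpha>\alpha_0$.

By reparametrization, the theorems apply to any single linear restriction on $\theta$. They do not cover joint hypotheses on several coefficients or general heteroskedasticity. They also do not settle the size of the Lagrange multiplier test of Londschien and Bühlmann.
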